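\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{g\ell}\renewcommand{\sl}{s\ell}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\str}{\mathrm{str}\,}
\newcommand{\sdim}{\mathrm{sdim}\,}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\renewcommand{\hat}{\widehat}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Irreducible representations of $\hat{\sl}_{m|n}$\\ and partial mock theta functions}
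\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove that the coefficients in the numerator of the character of an irreducible highest weight module over $\hat{\sl}_{m|n}$ or $\hat{\gl}_{m|n}$ are a piecewise quasi-polynomial function of the weight. This holds in every rank, for every highest weight of non-critical level, with no integrability, admissibility or tameness assumption. We deduce that at rational level every such numerator is a finite sum of derivatives of partial mock theta functions, that is, of series of Kac--Wakimoto type in which the lattice is replaced by a cone.

\section{Introduction}

Let $\fg$ be $\sl_{m|n}$ ($m\neq n$) or $\gl_{m|n}$, with the bilinear form $(a|b)=\str ab$, Cartan subalgebra $\fh$, root lattice $\ZZ\Delta$ and Weyl vector $\rho$. Let $L(\Lambda)$ be an irreducible highest weight module of level $k$ over the affine Lie superalgebra $\hat\fg$. We assume that the level is non-critical:
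\[ \kappa:=k+m-n\neq0 .\]
As in \cite{KW2}, $\ch^+$ and $\ch^-$ are the character and the supercharacter, $\hat R^\pm$ are their denominators, $q=e^{2\pi i\tau}$ and $z\in\fh$. The Casimir operator shows that, up to a power of $q$, the numerator $\hat R^\pm\ch^\pm_{L(\Lambda)}$ has the form
\begin{equation}\label{num}
\sum_{\gamma\in\bar\Lambda+\rho+\ZZ\Delta}c^\pm(\gamma)\,q^{(\gamma|\gamma)/2\kappa}\,e^{2\pi i(\gamma|z)},\qquad c^\pm(\gamma)\in\ZZ .
\end{equation}
The exponents are those of a theta series. Whether (\ref{num}) is related to theta functions depends on the coefficients $c^\pm(\gamma)$.

For integrable and admissible modules over an affine Lie algebra, (\ref{num}) is a finite sum of classical theta functions. Kac and Wakimoto found that for superalgebras one gets mock theta functions instead. In \cite{KW1}, \cite{KW2} they treated the atypical integrable modules over $\hat{\sl}_{2|1}$ and $\hat{osp}_{3|2}$ and the associated admissible modules, and showed that corrections in the style of Zwegers \cite{Z} restore modular invariance. Higher rank is studied in \cite{KW3}. These results start from the Kac--Wakimoto character formula for tame modules, which was proved in many cases in \cite{GK2}. Integrable $\hat{\sl}_{1|n}$-modules were described in \cite{GS}.

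For a general highest weight there is no such formula. If $n=0$, the $c^\pm(\gamma)$ are values of Kazhdan--Lusztig polynomials \cite{KT}. They have been put in closed form in special cases \cite{KW4}, \cite{BKaK}, where sums over half of a lattice and polynomial coefficients appear. In the present paper we show that cones, polynomial coefficients and the denominators of Kac and Wakimoto account for all irreducible characters.

Call a function on a lattice \emph{constructible} (or piecewise quasi-polynomial) if the lattice can be cut by finitely many integral linear inequalities and congruences into pieces on which the function is a polynomial. Our main result (Theorem \ref{main}) is that
\begin{center}
\emph{for every $\Lambda$ of non-critical level the functions $c^\pm$ are constructible.}
\end{center}
Thus every irreducible character is described by finitely many polynomials and polyhedra.

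Now let $\kappa$ be rational. Changing the sign of the bilinear form if necessary, we may assume that $\kappa>0$. Let $\Gamma=\sum_i\ZZ_{\geq0}\gamma_i$, where the $\gamma_i\in\ZZ\Delta$ are linearly independent and $(\gamma|\gamma)>0$ for all non-zero $\gamma$ in the real cone that they span. Let $T\subset\ZZ\Delta$ be a finite set of non-zero pairwise orthogonal isotropic vectors, and let $\nu\in\fh^*$. We call
\begin{equation}\label{theta}
\Theta_{\nu,\Gamma,T}(\tau,z)=\sum_{\gamma\in\nu+\Gamma}
\frac{q^{(\gamma|\gamma)/2\kappa}\,e^{2\pi i(\gamma|z)}}
{\prod_{\beta\in T}\big(1-q^{(\gamma|\beta)/\kappa}e^{2\pi i(\beta|z)}\big)}
\end{equation}
a \emph{partial mock theta function}. The mock theta functions of \cite{KW2} have this shape, up to signs, with $\Gamma$ a positive definite lattice. We prove (Theorem \ref{thetathm}) that
\begin{center}
\emph{every numerator {\rm(\ref{num})} is a finite linear combination of $z$-derivatives of functions {\rm(\ref{theta})}.}
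\end{center}
In particular, the character is meromorphic for $\mathrm{Im}\,\tau>0$. This was observed in examples in \cite{KW2}, and proved for affine Lie algebras in \cite{GK1}.

In Section 1 we use Lusztig's theory of cells to show that the Kazhdan--Lusztig basis of a fixed affine Hecke algebra of type $A$ is constructible. In Section 2 we express each single coefficient $c^\pm(\gamma)$ through a Lie algebra $\hat{\gl}_N$. The idea of replacing an odd coordinate by a long even block is that of super duality \cite{CLW}, and we implement it by interpolation in the rank, as in \cite{D}, \cite{E}.

These two results do not imply the theorem, because $N$ grows with $\gamma$. Sections 3 and 4 remove this difficulty. Spectral flow carries the even coordinates far from the odd ones, and in the limit the problem is governed by the Hecke algebra of $GL_m$ alone. If the numerator of $\kappa$ is small, odd coordinates can be dragged along forever, and the highest weight has no limit. We then raise the level by inserting empty runners in the abacus, as in \cite{JM}, at the cost of extra odd coordinates. The key point (Lemma \ref{key}) is that the number of extra coordinates can be chosen independently of the even coordinates of $\gamma$.

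We do not construct modular completions of the general series (\ref{theta}). We also do not treat $osp_{m|2n}$, which in general lacks the spectral flow used in Section 4.

\section{Constructibility of the Kazhdan--Lusztig basis of the affine Hecke algebra of $GL_m$.}

The properties of constructible functions that we need are collected in the Appendix. We use Proposition \ref{app}(b) on finite sums without further mention.

Let $A=\CC[v,v^{-1}]$ and let $\cH$ be the Hecke algebra of $W=S_m\ltimes\ZZ^m$ over $A$. Its standard basis $H_w$ is normalized by $(H_s+v)(H_s-v^{-1})=0$, and its Kazhdan--Lusztig basis by $C_w\in H_w+\sum_y v\ZZ[v]H_y$. It is generated by $H_1,\dots,H_{m-1}$ and the elements $\pi^{\pm1}$ of length zero. Let $X^\gamma$ ($\gamma\in\ZZ^m$) be the Bernstein elements, so that $X^\gamma=H_\gamma$ for dominant $\gamma$. The centre $Z$ of $\cH$ consists of the symmetric Laurent polynomials in $X$ over $A$. The elements $v^iX^\gamma H_u$ ($u\in S_m$) form a $\CC$-basis of $\cH$. A family $(h_x)_{x\in\ZZ^r}$ in $\cH$ is called \emph{constructible} if its coefficients in this basis are constructible functions of $(x,i,\gamma)$.

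We need three known facts. The first two are due to Lusztig \cite{L}. For the third see \cite{X}, \cite{BO}, \cite{B}, and also \cite{BKK}.

\smallskip
(C1) The two-sided cells $\mathbf c_1,\mathbf c_2,\dots$ of $W$ correspond to the partitions $\lambda$ of $m$, and the $a$-function has the value $\sum_i(i-1)\lambda_i$ on the cell of $\lambda$. Number the cells so that these values satisfy $\mathbf a_1\geq\mathbf a_2\geq\cdots$. Then the span $I_j$ of the $C_w$, $w\in\mathbf c_1\cup\dots\cup\mathbf c_j$, is a two-sided ideal.

(C2) For $w\in\mathbf c_j$ the coefficient of $C_w$ in $C_xC_y$ involves only $v^i$ with $|i|\leq\mathbf a_j$. The coefficients of $v^{\pm\mathbf a_j}$ are equal, vanish unless $x,y\in\mathbf c_j$, and are the structure constants of a ring $J_j$ with basis $t_w$, $w\in\mathbf c_j$. Let $[\;]_j:I_j\to J_j\otimes A$ be the map with kernel $I_{j-1}$ which sends $C_w$ to $t_w$. Let $D_j$ be the sum of the $C_d$ over the distinguished involutions $d\in\mathbf c_j$. Then $[D_j]_j=1$, the map $\phi_j(h)=[hD_j]_j$ is a homomorphism $\cH\to J_j\otimes A$, and
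\begin{equation}\label{psi}
[hh']_j=\phi_j(h)[h']_j,\qquad \phi_j(h')=[h']_j\Psi_j\qquad(h'\in I_j),\quad\text{where }\Psi_j=\phi_j(D_j).
\end{equation}

(C3) Suppose that the partition of $\mathbf c_j$ has $m_r$ parts equal to $r$. Let $F=\prod_rGL_{m_r}$, with maximal torus $\mathsf T_j$. Then $J_j$ is a matrix ring over the representation ring of $F$, and the $t_w$ are the products of irreducible characters and matrix units. An element $z\in Z$ is mapped by $\phi_j$ to the scalar $z\circ\iota_j$. Here
\[\iota_j:\mathsf T_j\times\CC^*\to(\CC^*)^m\times\CC^*\]
fixes $v$ and replaces each eigenvalue $\sigma$ of $GL_{m_r}$ by the string $\sigma v^{r-1},\sigma v^{r-3},\dots,\sigma v^{1-r}$. (This is up to the substitution $v\to-v$, which does not affect constructibility.)

\smallskip
By (C3) the elements of $\mathbf c_j$ are labelled by triples $\beta$, consisting of two matrix indices and a dominant weight of $F$. A family in $J_j\otimes A$ is called constructible if its coefficients in the basis $v^it_\beta$ are constructible. By the formulae of Weyl and Kostant, it is equivalent to require this of the coefficients of the monomials $v^iY^\delta$ on $\mathsf T_j\times\CC^*$ in the matrix entries.

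\begin{lemma}\label{transfer}
Let each of $M,M'$ be $\cH$ or one of the $J_j\otimes A$. Let $N\subset M$ be a $Z$-submodule and let $\theta:N\to M'$ be $Z$-linear. Then $\theta$ maps constructible families in $N$ to constructible families, and every constructible family in $\theta(N)$ is obtained in this way.
\end{lemma}
\begin{proof}
We may assume that the index set is $\ZZ_{\geq0}^r$. By Proposition \ref{app}(a), a family $(h_x)$ is constructible if and only if $D\sum_x h_x\mathbf t^x$ is a polynomial in $\mathbf t$ for some $D\in Z[\mathbf t]$ which is a product of factors $1-\mathbf t^ev^iX^\gamma$ with $e\neq0$. Indeed, every monomial $v^iY^\delta$ is the pull-back of a monomial, since $\iota_j$ is an embedding of tori, and we may multiply each factor by its $S_m$-conjugates. Now $D$ is invertible in $Z[[\mathbf t]]$ and commutes with $\theta$. So it suffices to map, or to lift, the finitely many coefficients of this polynomial, and then to divide by $D$.
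\end{proof}

\begin{lemma}\label{det}
The determinant of $\Psi_j$ divides a product of binomials $1-v^iY^\delta$ with $i>0$.
\end{lemma}
\begin{proof}
Suppose that $\det\Psi_j$ vanishes at $\xi\in\mathsf T_j\times\CC^*$. Let $\cH$ act on column vectors through $\phi_j$, evaluated at $\xi$. By (\ref{psi}), the submodule $E$ of vectors killed by $I_j$ is non-zero. Let $l>j$ be minimal with $I_lE\neq0$. If $z\in Z$ vanishes on the image of $\iota_l$, then $zI_l\subset I_{l-1}$. Hence $z$ kills $I_lE$, and so $z(\iota_j(\xi))=0$. Therefore $\iota_j(\xi)\in u(\mathrm{Im}\,\iota_l)$ for some $u\in S_m$.

For given $u$ and $l$ this condition defines a closed subgroup of $\mathsf T_j\times\CC^*$. It is a proper subgroup. Otherwise a generic collection of strings for $\mathbf c_j$ could be cut into strings for $\mathbf c_l$, so the partition of $\mathbf c_l$ would be a proper refinement of that of $\mathbf c_j$, and $\mathbf a_l>\mathbf a_j$. Thus $\det\Psi_j$ divides a product of non-zero binomials $1-v^iY^\delta$ with $i\geq0$. By (C2) the highest and lowest terms of $\Psi_j$ in $v$ are $v^{\pm\mathbf a_j}\cdot1$. So $\det\Psi_j$ is coprime to the binomials with $i=0$.
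\end{proof}

\begin{proposition}\label{hecke}
The families $(H_w)$ and $(C_w)$ are constructible. A family in $\cH$ is constructible if and only if its coefficients in the basis $v^iC_w$ are constructible.
\end{proposition}
\begin{proof}
We first use the labels $\beta$, and prove by induction on $j$ that $(C_\beta)_{\beta\in\mathbf c_j}$ is constructible. By Lemma \ref{transfer} there is a constructible family $u_\beta\in C_\beta+I_{j-1}$. Suppose that $u_\beta=C_\beta+h_\beta$ with $h_\beta\in I_l$, $l<j$. By (\ref{psi}),
\[ \phi_l(u_\beta)\Psi_l^{-1}=\phi_l(C_\beta)\Psi_l^{-1}+[h_\beta]_l .\]
Expand $\Psi_l^{-1}$ in increasing powers of $v$. By Lemmas \ref{transfer} and \ref{det}, the coefficients of the left-hand side are constructible. The expansion begins with $v^{\mathbf a_l}$, while by (C2) the element $\phi_l(C_\beta)$ involves only $v^i$ with $|i|<\mathbf a_l$. So the first term on the right contains only positive powers of $v$, and the part of $[h_\beta]_l$ of degree $\leq0$ is constructible. The expansion in decreasing powers gives the same for the part of degree $\geq0$.

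By the inductive assumption we can now subtract from $u_\beta$ the corresponding combination of the $C_{\beta'}$, $\beta'\in\mathbf c_l$. This gives a constructible family in $C_\beta+I_{l-1}$. After $j-1$ such steps we reach $C_\beta$.

If $(h_x)$ is a constructible family in $I_j$, then $[h_x]_j$ is constructible by Lemma \ref{transfer}. Subtracting the corresponding combination of the $C_\beta$, we get a constructible family in $I_{j-1}$. This proves the last claim for the labels $\beta$, the converse implication being clear.

Finally, write $w=u\gamma u'$ with $u,u'\in S_m$ and $\gamma$ dominant. Then $H_w$ is obtained by multiplying $X^\gamma$ by a bounded number of factors $H_i^{\pm1}$, and the signs are determined by linear inequalities on $\gamma$. So $(H_w)$ is constructible by Lemma \ref{transfer}. The coefficient of $v^0C_\beta$ in $H_w$ is therefore constructible. It is $1$ if $\beta$ is the label of $w$ and $0$ otherwise. Hence the two labellings give the same notion of constructibility.
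\end{proof}

Fix a positive integer $p$. Let $\cM_m$ be the right $\cH$-module with $A$-basis $M_f$, $f\in\ZZ^m$, in which
\[
M_fH_i=\begin{cases}M_{fs_i},&f_i>f_{i+1},\\ v^{-1}M_f,&f_i=f_{i+1},\\ M_{fs_i}+(v^{-1}-v)M_f,&f_i<f_{i+1},\end{cases}
\qquad M_f\pi=M_{(f_m+p,f_1,\dots,f_{m-1})}.
\]
It is a finite direct sum of spherical parabolic modules \cite{So}. Call $f$ dominant if $f_1\geq\dots\geq f_m\geq f_1-p$. The bar involution $\psi$ of $\cM_m$ is the unique additive map which fixes $M_f$ for dominant $f$ and satisfies $\psi(uh)=\psi(u)\bar h$. Let $C_f$ be the Kazhdan--Lusztig basis, and write
\[ \psi(M_g)=\sum_fr_{f,g}M_f,\qquad C_g=\sum_fP_{f,g}M_f,\qquad M_g=\sum_fQ_{f,g}C_f .\]
Each summand of $\cM_m$ is a right ideal $C_{w_0}\cH$, where $w_0$ is the longest element of a parabolic subgroup. Here $M_f$ and $C_f$ become $C_{w_0}H_w$ and $C_{w_0w}$, with $w$ minimal in its coset (\cite{So}, Section 3). So Lemma \ref{transfer} and Proposition \ref{hecke} give the following.

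\begin{corollary}\label{even}
The coefficient of $v^i$ in $Q_{f,g}$ is a constructible function of $(f,g,i)$. The same holds for the matrix of any $\cH$-linear endomorphism of $\cM_m$ in the basis $C_f$.\hfill$\Box$
\end{corollary}

\section{Reduction of the coefficients of a numerator to affine Lie algebras.}

Let $U$ be a superspace with an ordered homogeneous basis $e_1,\dots,e_N$. Put $s_i=1$ if $e_i$ is even and $s_i=-1$ if it is odd. We take the Borel subalgebra of upper triangular matrices, and define $\hat{\gl}(U)$ by the cocycle attached to the form
\begin{equation}\label{form}
(\kappa-\sdim U)\,\str ab+\str a\;\str b .
\end{equation}
If $\sdim U\neq0$, an irreducible highest weight module over $\hat{\gl}(U)$ is the product of one over $\hat{\sl}(U)$ and of a Fock module, and the numerators have the same coefficients. So we consider only $\hat{\gl}(U)$.

We record a weight $\lambda=\sum\lambda_i\varepsilon_i$ by the coordinates
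\[ x_i=(\lambda+\rho|\varepsilon_i)=s_i\lambda_i-(s_1+\dots+s_{i-1})-s_i/2 ,\]
and we call $x_i$ even or odd according to the parity of $e_i$. Put $|x|^2=\sum s_ix_i^2$. Let $L(x)$ and $M(x)$ be the irreducible module and the Verma module, with the highest weight vector in degree $0$. Then
\[ \ch^+L(x)=\sum_yc_x(y)\,q^{(|y|^2-|x|^2)/2\kappa}\,\ch^+M(y).\]
Here $c_x(y)=0$ unless $y-x\in\ZZ^N$, $\sum s_i(y_i-x_i)=0$, and the exponent of $q$ is an integer. Thus $c_x$ is the function $c^+$ of (\ref{num}). The function $c^-$ is
\[ c^-_x(y)=(-1)^{\sum_{s_i=-1}(y_i-x_i)}c_x(y).\]

The number $c_x(y)$ does not change if we add a constant to all coordinates, or if we change the signs of $s,\kappa,x,y$. It is also unchanged by the \emph{rotation}
\[ (x_1,\dots,x_N)\mapsto(x_N+\kappa,x_1,\dots,x_{N-1}), \]
applied to both $x$ and $y$, with the parities permuted accordingly. Indeed, for the cocycle (\ref{form}) this is the effect of the spectral flow along the matrix unit $E_{NN}$, followed by moving $e_N$ to the first place.

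\begin{lemma}\label{generic}
Let $U=U'\oplus U''$, where $U''$ is spanned by the last basis vectors, and write $x=(x',x'')$. Suppose that the coordinates of $x''$ lie in $\xi+\QQ$, where $\xi$ is transcendental over $\QQ(\kappa,x')$. Then $c_x(y',x'')=c_{x'}(y')$.
\end{lemma}
\begin{proof}
Let $\fl=\gl(U')\oplus\gl(U'')$. We use the parabolic Wakimoto realization (\cite{F}, Section 6.3; see \cite{W} for superalgebras). Let $\mathcal F$ be the vacuum module of the $\beta\gamma$-system of the superspace $\mathrm{Hom}(U'',U')$. Let $L_\fl$ be the irreducible $\hat\fl$-module with highest weight $\lambda$, each summand of $\fl$ having the same $\kappa$. Then $\hat{\gl}(U)$ acts on $V=\mathcal F\otimes L_\fl$. The subspace $\mathrm{Hom}(U'',U')$ acts by the fields $\beta$, and $\fl$ acts by its own currents plus bilinears in $\beta$ and $\gamma$. The numerator of $V$ is that of $L_\fl$. So it suffices to prove that $V$ is irreducible.

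Call the \emph{charge} of a vector the eigenvalue of the identity of $U''$, minus its value on the highest weight vector. All Verma characters which occur in $\ch^+V$ have the same Casimir eigenvalue, and hence so do all irreducible subquotients $L(y)$ of $V$. Thus $|y|^2-|x|^2\in2\kappa\ZZ$. The coefficient of $\xi$ in this relation shows that $y$ has charge $0$.

A singular vector is killed by the $\beta_k$, $k\geq0$, so it contains no $\gamma$. Having charge $0$, it contains no $\beta$ either. So it lies in $1\otimes L_\fl$, and it is a multiple of the highest weight vector.

Let $\hat{\mathfrak n}_-$ be the negative nilpotent subalgebra. A monomial of charge $0$ outside $1\otimes L_\fl$ contains some $\beta_k$ with $k<0$, and so it lies in $\hat{\mathfrak n}_-V$. Modulo such monomials, $\hat\fl$ acts on $1\otimes L_\fl$ as it does on $L_\fl$. Hence the part of $V/\hat{\mathfrak n}_-V$ of charge $0$ is spanned by the highest weight vector. If this vector did not generate $V$, a maximal weight of the quotient would give another class of charge $0$. So $V$ is irreducible.
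\end{proof}

\begin{lemma}\label{sea}
Suppose that $k$ consecutive positions are odd, and that in these positions the coordinates of $x$, and those of $y$, are strictly increasing and lie in $\zeta+\ZZ$. For $\omega\in\zeta+\ZZ$ let $\Omega=\{\omega,\omega-1,\dots,\omega-M-k+1\}$. Let $x^\Omega$ be obtained from $x$ by replacing these $k$ odd coordinates by $M$ even ones, namely the other elements of $\Omega$ in decreasing order. Then
\[ c_x(y)=c_{x^\Omega}(y^\Omega) \]
for all large $\omega$ and all $M$ which are large enough in terms of $\omega$.
\end{lemma}
\begin{proof}
We begin with a general remark. Let $V=\CC^{M|0}$ or $\CC^{0|M}$ with $M$ large, and let $\theta=\sdim V$. Write $\hat{\gl}(U'\oplus V)=\fu_-\oplus\fl\oplus\fu_+$, where $\fl$ is the sum of the affine Cartan subalgebra and $\gl(V)$. Let $E$ and $E'$ be $\fl$-modules, each given by a degree, a weight of $\gl(U')$, and a Schur functor $S_\nu(V)$ twisted by the character $\xi\,\mathrm{str}$. Let $L$ be the irreducible quotient of the module induced from $E$. By the Koszul complex and the Weyl character formula, the coefficient of the highest weight of $E'$ in the numerator of $L$ is the finite sum
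\begin{equation}\label{euler}
\sum_i(-1)^i\,[\Lambda^i\fu_-\otimes L:E'] .
\end{equation}
Here $E'$ is given the parity dictated by its weight.

As an $\fl$-module, $L$ is the image of the Shapovalov map $\sigma:T(\fu_-)\otimes E\to T(\fu_+)^*\otimes E$, where $T$ denotes the tensor algebra. This map is computed from the commutation relations. So in each degree it is a combination of permutations and contractions of the factors $V$ and $V^*$, with coefficients polynomial in $\xi$ and $\theta$. By complete reducibility, each multiplicity in (\ref{euler}) is the rank of the pairing $(f,g)\mapsto\str(g(1\otimes\sigma)f)$ between $\fl$-maps from $E'$ and $\fl$-maps to $E'$. By the first fundamental theorem for $GL(V)$, these maps are spanned by finitely many contraction diagrams, composed with Young symmetrizers. Hence \emph{each multiplicity is the rank of a matrix of polynomials in $\xi$ and $\theta$ which does not otherwise depend on $V$.}

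Using rotations, we may assume that $U=U'\oplus\CC^{0|k}$. Let $b_1<\dots<b_k$ be the last coordinates of $x$. Put $\xi=\omega+\sdim U'-k+\frac12$, and let $\nu$ be the partition with columns $\nu'_j=\omega-k+j-b_j$ ($1\leq j\leq k$). Together with the first coordinates of $x$, these data define $E$. Define $E'$ from $y$ in the same way, in degree $(|y|^2-|x|^2)/2\kappa$.

If $V$ is even, the last coordinates of the highest weight of $E$ are $\omega-k+1+\nu_i-i$. The sets $\{\nu_i-i+1\}$ and $\{j-\nu_j'\}$ partition $\ZZ$, so this highest weight is $x^\Omega$. If $V$ is odd, it is $(x,x'')$ with $x''=(\omega+1,\dots,\omega+M-k)$. For fixed $\omega$ the ranks at $\theta=M$ and $\theta=-M$ agree for large $M$. Hence
\[ c_{x^\Omega}(y^\Omega)=c_{(x,x'')}(y,x'').\]

Now apply the general remark to the right-hand side, with $U$ in place of $U'$, $V=\CC^{0|M-k}$ and $\nu=\emptyset$. This time the matrices do not depend on $\omega$. So the right-hand side has a constant value for $(\xi,\theta)$ outside a plane curve. We are outside the curve if $\omega$ is large and $M$ is large in terms of $\omega$. We are also outside it if $\xi$ is transcendental over $\QQ(\kappa,x)$ and $M$ is large. By Lemma \ref{generic}, the constant value is $c_x(y)$.
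\end{proof}

Recall the theorem of Kashiwara and Tanisaki \cite{KT}. For an affine Lie algebra at a non-critical level, the coefficients of the numerator are given by the Kazhdan--Lusztig polynomials of the integral Weyl group. They depend only on this Coxeter group, on the stabilizer of the dominant (or antidominant) weight in the orbit, and on the cosets of the two weights. In particular, if all coordinates are even and $\kappa=p\in\ZZ_{>0}$, then
\begin{equation}\label{KT}
c_f(g)=Q_{f,g}(1)\qquad(f,g\in\ZZ^N),
\end{equation}
where $Q_{f,g}$ refers to $\cM_N$.

\begin{corollary}\label{integral}
If $c_x$ is constructible whenever $\kappa\in\ZZ_{>0}$ and $x$ has integer coordinates, then it is constructible for all $\kappa\neq0$ and all $x$.
\end{corollary}
\begin{proof}
Extend $x$ and $y$ to all $i\in\ZZ$ by $x_{i+N}=x_i-\kappa$, and extend $s$ periodically. Split $\ZZ$ into classes according to the value of $x_i$ modulo $\ZZ$. Choose one class $I$ from each orbit of the shift by $N$.

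Suppose that $\kappa=p/u>0$ in lowest terms. Then $I$ is invariant under the shift by $uN$. Let $x^I$ be one period of $(x_i)_{i\in I}$, shifted by a constant so as to be integral, and regard it as a weight with $\kappa=p$. If $\kappa\notin\QQ$, then $I$ is finite. In this case let $x^I$ be the whole sequence, shifted in the same way, and keep $\kappa$. Define $y^I$ using the same constant. We claim that
\begin{equation}\label{factor}
c_x(y)=\prod_Ic_{x^I}(y^I).
\end{equation}
If there are no odd coordinates, this follows from \cite{KT}. Otherwise apply Lemma \ref{sea} with $k=1$ to one odd coordinate on both sides, and use induction on the number of odd coordinates.

It remains to consider an integral $x$ with $\kappa\notin\QQ$. Then $c_x(y)\neq0$ implies $|y|^2=|x|^2$. So $c_x$ gives the numerator of an irreducible highest weight module over the finite-dimensional superalgebra $\gl(U)$. This module has finite length over the even part. Hence its numerator is a Laurent polynomial divided by $\prod_\beta(1+e^{-\beta})$, where $\beta$ runs over the positive odd roots, and its coefficients are constructible.
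\end{proof}

\section{Stability properties of parabolic Kazhdan--Lusztig polynomials.}

In this section and the next, $\kappa=p$ is a positive integer and all coordinates are integers. We write $t_+=\max(t,0)$.

A \emph{diagram} is a sequence $F=(F_1,\dots,F_\ell)$ of subsets of $\ZZ$, called rows, each of which is finite or cofinite. An element $x\in F_j$ is a \emph{bead} at the \emph{site} $\ell x+j$. An element of the complement of a cofinite row is a \emph{hole}. We identify $F$ with its set of occupied sites. We compare only diagrams whose corresponding rows have equally many beads, or equally many holes. Put $F\preceq G$ if
\[ \sum_{k\in F\setminus G}\varphi(k)\leq\sum_{k\in G\setminus F}\varphi(k)\quad\text{for every convex function }\varphi .\]
Let $I(F,G)$ be the smallest interval of sites outside which $F$ and $G$ agree. Then
\begin{equation}\label{interval}
F\preceq E\preceq G\quad\text{implies that $E$ agrees with $F$ outside }I(F,G).
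\end{equation}
Indeed, the function $t\mapsto\sum_k(1_E(k)-1_F(k))(t-k)_+$ lies between $0$ and the analogous function for $G$, which is supported in $I(F,G)$. Its second difference is $1_E-1_F$. So $\preceq$ is a partial order with finite intervals.

A finite diagram $F$ gives a vector $f\in\ZZ^N$ if we list each row in decreasing order. A reflection which increases the length replaces two entries $f_i,f_j$ of a vector by $f_j-kp,\ f_i+kp$. Here $f_i>f_j-kp$, and either $k>0$, or $k=0$ and $i<j$. This preserves the sum of the two entries and does not decrease their maximum, and the same is true of the two sites. So the Bruhat order implies $\preceq$. Using (\ref{KT}) and Lemma \ref{sea}, we also get, for any parities,
\begin{equation}\label{convex}
c_x(y)\neq0\quad\text{implies}\quad\sum_is_i\varphi(x_i)\leq\sum_is_i\varphi(y_i)\quad\text{for every convex }\varphi .
\end{equation}

The finite diagrams with given row sizes index a basis $M_F$ of the parabolic quotient of $\cM_N$ (see \cite{So}, \cite{U}). In this quotient $M_{fw}\mapsto(-v)^{l(w)}M_F$ if $w$ permutes the entries within the rows, and a vector with a repeated entry in a row is mapped to $0$. The involution $\psi$ descends to the quotient, where it has the unitriangular matrix
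\begin{equation}\label{par}
r_{F,G}=\sum_w(-v)^{l(w)}r_{fw,g}.
\end{equation}
The $C_f$ which come from diagrams are mapped to the Kazhdan--Lusztig basis, and the others to $0$. So, if $(P_{F,G})$ is the unitriangular solution of $P=r\bar P$ with off-diagonal entries in $v\ZZ[v]$, then its inverse is $Q_{F,G}=Q_{f,g}$.

The next lemma is a variant of the stability of $q$-wedges \cite{U}.

\begin{lemma}\label{delete}
If two finite diagrams $F,G$ have the same highest (or the same lowest) occupied site, then deleting this bead from both does not change $r_{F,G}$.
\end{lemma}
\begin{proof}
By the symmetry $f_i\mapsto-f_{N+1-i}$ it suffices to treat the highest bead. Suppose that $f,g\in\ZZ^N$ have the same maximal entry $e$, attained for the last time in the same position $i$. Let $f',g'$ be obtained by deleting it. We show that $r_{f,g}=r_{f',g'}$. This implies the lemma, because the terms of (\ref{par}) in which $w$ moves the highest bead vanish by triangularity.

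If $i<N$, then $\psi(M_{gs_i})=\psi(M_g)H_i^{-1}$, and $r_{fs_i,g}=0$ by triangularity. Hence $r_{fs_i,gs_i}=r_{f,g}$. If $i=N$, applying $\pi$ moves the entry to the first position and increases it by $p$, again without changing the coefficient. So $r_{f,g}$ depends only on $f'$, $g'$ and $e\bmod p$. For a fixed residue these numbers define a semilinear map $\psi'$ of $\cM_{N-1}$.

Taking $e$ large and $i=N$, we see that $\psi'(uh)=\psi'(u)\bar h$ for $h=H_j$. Taking $i=N-1$ and applying $\pi$, we get the same for $h=\pi$. If $M_{f'}$ occurs in $\psi'(M_{g'})$, then $f'$ and $g'$ have the same sum and the same multiset of residues modulo $p$. Also $f'\preceq g'$ when each entry is regarded as a row. For dominant $g'$ this forces $f'=g'$. Hence $\psi'=\psi$.
\end{proof}

Thus $r_{F,G}$ can be computed from the restrictions of $F$ and $G$ to any finite interval of sites containing $I(F,G)$. We use this to define $r_{F,G}$ for arbitrary diagrams. By (\ref{interval}) the same applies to $P_{F,G}$ and $Q_{F,G}$.

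Let $x(F)$ be the following weight. We list the beads of each finite row in decreasing order as even coordinates, and the holes of each cofinite row in increasing order as odd coordinates. Applying Lemma \ref{sea} to each cofinite row, and then (\ref{KT}), we obtain:

\begin{proposition}\label{KL}
We have $c_{x(F)}(x(G))=Q_{F,G}(1)$. In particular, this number depends only on the restrictions of $F$ and $G$ to $I(F,G)$.\hfill$\Box$
\end{proposition}

\begin{lemma}\label{pass}
(1) Moving the last row of $F$ and of $G$ to the first place and adding $p$ to its elements does not change $r_{F,G}$.

(2) Suppose that $F_j$ and $G_j$ are single elements, contained in $F_{j+1}$ and $G_{j+1}$ respectively. Let $F',G'$ be obtained by exchanging the rows $j$ and $j+1$. Then $r_{F',G'}=r_{F,G}$.
\end{lemma}
\begin{proof}
We may assume that the diagrams are finite. Claim (1) follows by applying a power of $\pi$.

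For (2), let the two rows occupy the positions $i$ and $i+1,\dots,i+k$, and put $h=H_iH_{i+1}\cdots H_{i+k-1}$. By the braid relations, $h$ and $\bar h$ induce maps between the two parabolic quotients. Expand $M_gh$ and $M_f\bar h$. A term in which two unequal entries are not exchanged has a repeated entry in the long row, and so it vanishes. Exactly one factor meets a pair of equal entries. Hence $M_Gh=v^{-1}M_{G'}$ and $M_F\bar h=vM_{F'}$.

No other $M_E\bar h$ involves $M_{F'}$, since the multiset of entries of the two rows determines them. Now compare the coefficients of $M_{F'}$ in $\psi(M_Gh)=\psi(M_G)\bar h$.
\end{proof}

In the \emph{standard order} the $m$ even coordinates precede the $n$ odd ones. We then write $x=(a|b)$, and we put $x[k]=(a_1+kp,\dots,a_m+kp\,|\,b)$.

\begin{proposition}\label{limit}
The number $c_{x[k]}(y[k])$ is independent of $k$ for large $k$. If $x$ and the odd coordinates of $y$ are fixed, this limit is a constructible function of the even coordinates of $y$.
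\end{proposition}
\begin{proof}
Regard a weight as a diagram with $m$ rows of one bead and $n$ rows with one hole. Let $\alpha_i$ and $\beta_j$ be the sites of these beads and holes, and put
\[ \Phi(t)=\sum_i(t-\alpha_i)_+-\sum_j(t-\beta_j)_+ .\]
This function increases with the order $\preceq$.

Suppose that $x[k]\preceq z[k]\preceq y[k]$ with $k$ large. Let $t_0$ be the largest $\beta_j$ and $t_1$ the smallest $\alpha_i$ occurring in $x[k]$ and $y[k]$. On $[t_0,t_1]$ the difference $\Phi_{y[k]}-\Phi_{x[k]}$ is a constant $d$ independent of $k$. On this interval the slope of $\Phi_{z[k]}-\Phi_{x[k]}$ is $\#\{i:\alpha_i<t\}+\#\{j:\beta_j>t\}$, where the sites are those of $z[k]$. So these sites satisfy $\alpha_i\geq t_1-d$ and $\beta_j\leq t_0+d$. Together with (\ref{interval}), this confines $z$ to a finite set independent of $k$.

By Lemma \ref{pass}, if the even coordinates are much larger than the odd ones, we can move the $m$-th row through all cofinite rows and then to the front without changing $r$. Doing this $m$ times shows that $r_{z[k],z'[k]}$ is independent of $k$ for large $k$. Therefore $r,P,Q$ have limits, which we denote by the same letters, and $P=r\bar P$ and $QP=1$ hold with finite sums.

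Suppose that $r_{(a|b),(a'|b')}\neq0$ in the limit. Then
\[ \sum_i(a_i'-a_i)=\sum_j(b_j'-b_j),\qquad\max\alpha_i\leq\max\alpha_i',\qquad
\sum_j(t-\beta_j)_+\geq\sum_j(t-\beta_j')_+\ \text{ for all }t .\]
The first two conditions leave finitely many $a$ for given $a',b,b'$. The third defines a partial order $b\leq b'$ with finite intervals. So $r$ is a triangular block matrix, and each block $r_{b,b'}$ is the matrix of a semilinear map $\psi_{b,b'}:\cM_m\to\cM_m$.

We have $\psi_{b,b'}(uh)=\psi_{b,b'}(u)\bar h$ for all $h\in\cH$. For $h=H_i$ this holds before passing to the limit, and for $h=\pi$ we have just deduced it from Lemma \ref{pass}. As at the end of the proof of Lemma \ref{delete}, it follows that $\psi_{b,b}=\psi$. So all diagonal blocks of $P$ are equal to the Kazhdan--Lusztig matrix $\mathsf P$ of $\cM_m$.

Put $\sigma_{b,b'}=\mathsf P^{-1}r_{b,b'}\bar{\mathsf P}$ and $\Pi_{b,b'}=\mathsf P^{-1}P_{b,b'}$. Then $\sigma_{b,b'}$ is the matrix of the $\cH$-linear map $\psi_{b,b'}\psi$ in the basis $C_a$, so it is constructible by Corollary \ref{even}. We have $\Pi_{b,b}=1$. For $b<b'$ the entries of $\Pi_{b,b'}$ lie in $v\ZZ[v]$, and
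\[ \Pi_{b,b'}-\bar\Pi_{b,b'}=\sum_{b<b''\leq b'}\sigma_{b,b''}\bar\Pi_{b'',b'} .\]
By induction on the size of the interval $[b,b']$, each $\Pi_{b,b'}$ is constructible. Each block of $\Pi^{-1}$ is a finite sum of products of blocks of $\Pi$. Hence each block of $Q=\Pi^{-1}\mathsf P^{-1}$ is constructible. It remains to put $v=1$ and use Proposition \ref{KL}.
\end{proof}

\section{Transformation properties of the numerators under odd reflections.}

We denote the even coordinates by $a_i$ and the odd ones by $b_j$, in whatever order they stand. Let $\alpha_{ij}\in\ZZ^{m+n}$ be the vector which adds $1$ to both $a_i$ and $b_j$. Let $E_{ij}$ be the shift operator $(E_{ij}f)(y)=f(y-\alpha_{ij})$.

\begin{lemma}\label{odd}
Suppose that $a_i$ and $b_j$ are adjacent, and exchange their positions. Then $L(x)$ is a highest weight module for the new order. Its highest weight is $x$ if $a_i\neq b_j$. If $a_i=b_j$, it is $x+\alpha_{ij}$ or $x-\alpha_{ij}$, according as $a_i$ moves to the right or to the left.

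The coefficients of the two numerators of its supercharacter differ by an $E_{ij}$-invariant function, supported on the hyperplane $a_i=b_j$.
\end{lemma}
\begin{proof}
The first claim is the usual rule for the odd reflection in the simple root $\beta$ concerned. The product $(1-e^{-\beta})\hat R^-$ is the same for both orders. So the difference of the numerators is killed by $1-e^{-\beta}$, that is, it is constant on each line $\mu+\ZZ\beta$. It is also supported on a quadric $(\mu|\mu)=\mathrm{const}$, which contains such a line only if $(\mu|\beta)=0$.
\end{proof}

The new numerator vanishes at one end of each of these lines. So the difference is, up to sign, a limit of values of the old one. By Proposition \ref{app}(c), \emph{constructibility does not depend on the order.} From now on we use the standard order.

\begin{lemma}\label{flow}
Suppose that $p\geq m$. There are weights $x^\pm$ and $E_{ij}$-invariant functions $f_{ij}$, supported on the sets $a_i\equiv b_j\bmod p$, such that
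\begin{equation}\label{two}
c_x^-=h^+-\sum_{i,j}1_{a_i\leq b_j}\,f_{ij}=h^-+\sum_{i,j}1_{a_i>b_j}\,f_{ij},
\end{equation}
where
\[ h^\pm(y)=(-1)^{\sum_j(b_j(y)-b_j(x))}\lim_{k\to\pm\infty}c_{x^\pm[k]}(y[k]).\]
The function $h^+$ is constructible.
\end{lemma}
\begin{proof}
Move the last even coordinate to the right through all odd ones, and rotate it to the front. Call $m$ such steps a round. By Lemma \ref{odd}, in one round the difference $a_i-b_j$ of the highest weight grows by $p$ from the rotation, and loses at most $m-1$ from coincidences of $b_j$ with other even coordinates. So all these differences tend to $+\infty$, and eventually there are no coincidences. Hence for large $k$ the highest weight after $k$ rounds is $x^+[k]$, with $x^+$ independent of $k$. The inverse process defines $x^-$.

Undo the shifts caused by the rotations. Then in the round number $k+1$ the coefficients change by $E_{ij}$-invariant functions on the hyperplanes $a_i+kp=b_j$. The inverse process meets the hyperplanes with $k<0$. This proves (\ref{two}), including the existence of the limits.

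By (\ref{convex}), for all $t$ we have
\begin{equation}\label{supp}
\begin{split}
h^+(y)\neq0\quad&\text{implies}\quad\textstyle\sum_j(t-b_j(y))_+\leq\sum_j(t-b_j(x^+))_+,\\
h^-(y)\neq0\quad&\text{implies}\quad\textstyle\sum_j(b_j(y)-t)_+\leq\sum_j(b_j(x^-)-t)_+ .
\end{split}
\end{equation}
So the odd coordinates are bounded below on the support of $h^+$, and above on the support of $h^-$. Let $\nabla=\prod_{i,j}(1-E_{ij})$. By (\ref{two}), $\nabla h^+=\nabla h^-$. Hence only finitely many $b$ occur in the support of $\nabla h^+$, and this function is constructible by Proposition \ref{limit}. Finally, $h^+=\prod_{i,j}\big(\sum_{k\geq0}E_{ij}^k\big)\nabla h^+$, and the sum is finite at each point.
\end{proof}

\begin{remark}\label{inert}
In the process which defines $x^+$, no coordinate decreases. Odd coordinates of $x$ which are smaller than all its even coordinates stay fixed and do not influence the others. The same holds for $x^-$ with the inequalities reversed.
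\end{remark}

Now let $p$ be arbitrary, and fix $x=(a|b)$. Put $p'=p+m$, and define an increasing map $e\mapsto\hat e$ of $\ZZ$ by
\[ \hat{pk+r}=p'k+r\qquad(0\leq r<p).\]
Call the integers outside its image \emph{gaps}. They form $m$ residue classes modulo $p'$.

Let $\Omega$ be a finite interval containing all $\hat a_i$ and $\hat b_j$. We define a weight $x_\Omega$ of a larger superalgebra, with $\kappa=p'$. Its even coordinates are the $\hat a_i$. Its odd coordinates form $n$ consecutive groups, and the $j$-th group consists of $\hat b_j$ and all gaps in $\Omega$, in increasing order. For $y=(a'|b')$, let $y_\Omega$ be obtained from $x_\Omega$ by replacing $\hat a_i$ and $\hat b_j$ by $\hat a_i'$ and $\hat b_j'$, without reordering.

\begin{lemma}\label{key}
If $\Omega$ also contains all $\hat b_j'$, then $c_x^-(y)=c^-_{x_\Omega}(y_\Omega)$, for arbitrary $a'$.
\end{lemma}
\begin{proof}
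The module $L(x_\Omega)$ is locally finite over the general linear algebra of each group. So, after any number of rounds, its highest weight is increasing in each group, and its numerator is skew-symmetric in each group.

Suppose first that $\Omega$ contains all $\hat a_i'$ as well. The map $M_f\mapsto M_{\hat f}$ identifies $\cM_N$ for $p$ with a direct summand of $\cM_N$ for $p'$, and commutes with $\psi$. So it preserves the polynomials $Q$. Regard each group as the set of holes of one row. Inside $\Omega$, the diagrams of $x_\Omega$ and of the sorted $y_\Omega$ are the images of those of $x$ and $y$. By Proposition \ref{KL}, the two coefficients $c$ are equal. Sorting the $j$-th group moves $\hat b'_j$ past $|(\hat b_j'-\hat b_j)-(b_j'-b_j)|$ gaps, and this exactly compensates for the different signs in the definition of $c^-$. This proves the lemma for large $\Omega$.

It remains to show that $c^-_{x_\Omega}(y_\Omega)$ does not change when $\Omega$ is enlarged. Since $p'\geq m$, Lemma \ref{flow} applies to $x_\Omega$. Let $h_\Omega^\pm$ be the resulting functions.

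A \emph{matching} for $y$ is a set $S$ of pairs $(i,j)$ with $a_i'\equiv b_j'\bmod p$, in which no $i$ and no $j$ is repeated. Call it positive if $a_i'\leq b_j'$ for all its pairs, and negative if $a_i'>b_j'$ for all its pairs. For $\omega\in\ZZ$ put $\omega_i=p'\omega+p+i-1$. The $\omega_i$ are gaps with distinct residues. Let $y_\Omega^S$ be obtained from $y_\Omega$ by the substitutions
\[ (\hat a_i',\ \hat b_j')\ \mapsto\ (\hat a_i'-\hat b_j'+\omega_i,\ \omega_i),\qquad(i,j)\in S .\]
We claim that
\begin{align}
c^-_{x_\Omega}(y_\Omega)&=\sum_{S\text{ positive}}(-1)^{|S|}\,h_\Omega^+(y_\Omega^S)\qquad\text{for }\omega\gg0,\label{plus}\\
c^-_{x_\Omega}(y_\Omega)&=\sum_{S\text{ negative}}(-1)^{|S|}\,h_\Omega^-(y_\Omega^S)\qquad\text{for }\omega\ll0.\label{minus}
\end{align}

To prove (\ref{plus}), evaluate the first equality (\ref{two}) at $y_\Omega^S$ and take the alternating sum over positive $S$. For $S\neq\emptyset$, the affine weight of $y_\Omega^S$ is that of $y_\Omega$ plus large multiples of positive odd roots. So on the left only $S=\emptyset$ contributes.

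On the right, consider the term of (\ref{two}) which belongs to the $i$-th even coordinate and a given odd coordinate. It vanishes at $y_\Omega^S$ unless the former is congruent to the latter and does not exceed it. If the odd coordinate is a gap in $\Omega$, the congruence forces $i$ to occur in $S$, and then the inequality fails. If it is the coordinate coming from $b_j'$, there are two possibilities. Either $(i,j)\in S$, or neither $i$ nor $j$ occurs in $S$ and $S\cup\{(i,j)\}$ is a positive matching. These contributions cancel in pairs, by invariance under the shift. This proves (\ref{plus}). The proof of (\ref{minus}) is the same.

Now lower the left end of $\Omega$. By Remark \ref{inert}, this adds the same odd coordinates to $x_\Omega^+$ and to $y_\Omega^S$, and changes nothing else. For large $k$ they are smaller than all other coordinates of $x_\Omega^+[k]$ and $y_\Omega^S[k]$. After sorting the groups, they are common holes outside the interval in which the two diagrams differ. By Proposition \ref{KL}, the right-hand side of (\ref{plus}) is unchanged. In the same way, (\ref{minus}) shows that we may raise the right end of $\Omega$.
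\end{proof}

\begin{lemma}\label{last}
(1) For fixed $b'$, the function $a'\mapsto c_x^-(a'|b')$ is constructible.

(2) Let $\nabla_j=\prod_i(1-E_{ij}^p)$. Then $b_j'$ is bounded on the support of $\nabla_jc_x^-$.
\end{lemma}
\begin{proof}
(1) Fix $\Omega$ as in Lemma \ref{key}. By Lemma \ref{flow}, the right-hand side of (\ref{plus}) is a constructible function of $(a',\omega)$. Now apply Proposition \ref{app}(c).

(2) Let $t$ be the largest of the numbers $\hat a_i,\hat b_l$. By Remark \ref{inert}, the odd coordinates of $x_\Omega^-$ which exceed $t$ are exactly the gaps in $\Omega$ which exceed $t$, once in each group. These are also coordinates of $y_\Omega^S$. So by (\ref{supp}), $h_\Omega^-(y_\Omega^S)=0$ if $\hat b_j'>t$ and $j$ does not occur in $S$. The bound $t$ does not depend on $\Omega$.

The number $(\nabla_jc_x^-)(y)$ involves $2^m$ values of $c_x^-$. Compute all of them by (\ref{minus}), with the same $\Omega$ and $\omega$. If $b_j'$ exceeds a bound depending only on $x$, then only matchings containing some pair $(i,j)$ contribute. For such an $S$, neither $y_\Omega^S$ nor the condition that $S$ be a negative matching changes when $y$ is shifted by $p\alpha_{ij}$. So each term is killed by $\nabla_j$. The lower bound for $b_j'$ follows in the same way from (\ref{plus}).
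\end{proof}

\begin{theorem}\label{main}
Let $\fg=\gl_{m|n}$, or $\fg=\sl_{m|n}$ with $m\neq n$. For every highest weight $\Lambda$ of non-critical level, the coefficients $c^\pm(\gamma)$ of the numerator {\rm(\ref{num})} of $L(\Lambda)$ are constructible functions of $\gamma$.
\end{theorem}
\begin{proof}
By Corollary \ref{integral} and Lemma \ref{odd}, it suffices to treat $c_x^-$ in the situation of Lemma \ref{last}. Let $g$ be the product of $c_x^-$ and the characteristic function of one of the $2^n$ sets defined by choosing $b_j'\geq0$ or $b_j'<0$ for each $j$. The operator $\nabla_j$ does not move $b'_l$ for $l\neq j$. So by Lemma \ref{last}(2) all odd coordinates are bounded on the support of $g'=\nabla_1\cdots\nabla_ng$. By Lemma \ref{last}(1), $g'$ is constructible.

We recover $g$ from $g'$ by inverting each factor $1-E_{ij}^p$. We use $\sum_{k\geq0}E_{ij}^{pk}$ if $b_j'\geq0$ on the chosen set, and $-\sum_{k<0}E_{ij}^{pk}$ otherwise. The sums are finite at each point, so $g$ is constructible. Finally, $c_x^-$ is the sum of these $2^n$ functions.
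\end{proof}

\section{Numerators of irreducible characters as partial mock theta functions.}

In this section $\kappa\in\QQ_{>0}$.

\begin{lemma}\label{mero}
The series {\rm(\ref{theta})} converges to a meromorphic function for $\mathrm{Im}\,\tau>0$, $z\in\fh$.
\end{lemma}
\begin{proof}
On $\nu+\Gamma$ we have $\mathrm{Re}\,(\gamma|\gamma)\geq\epsilon\|\gamma\|^2-C$ with $\epsilon>0$, while $\mathrm{Im}\,(\gamma|\gamma)$ grows at most linearly. The numbers $(\gamma|\beta)$ lie in $(\nu|\beta)+\ZZ$. So on a compact set all but finitely many of the distinct factors in the denominators are at least $\frac12$ in absolute value. After multiplication by the remaining ones, the series converges uniformly.
\end{proof}

\begin{theorem}\label{thetathm}
For every $\Lambda$ with $\kappa\in\QQ_{>0}$, the numerator {\rm(\ref{num})} of the character, and that of the supercharacter, is a finite sum
\[ \sum_l\mathcal D_l\,\Theta_{\nu_l,\Gamma_l,T_l}(\tau,z),\]
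where the $\mathcal D_l$ are differential operators in $z$ with constant coefficients. In particular, $\ch^\pm_{L(\Lambda)}$ is meromorphic for $\mathrm{Im}\,\tau>0$.
\end{theorem}
\begin{proof}
Suppose first that $\kappa$ and $x$ are integral. By Theorem \ref{main}, we can partition $\ZZ^N$ into finitely many sectors $\nu+\sum\ZZ_{\geq0}\gamma_k$ on which $c^\pm$ is a polynomial. We may assume that the linear forms $y_i$ and $y_i-y_j$ have constant signs on each sector. Then none of these forms takes values of opposite signs on two generators of a sector.

Consider a sector on which $c^\pm$ is not identically zero, and let $\gamma\in\sum\ZZ_{\geq0}\gamma_k$. Choose $y$ in the sector with $c_x(y)\neq0$. Then $c_x(y+l\gamma)\neq0$ for all large $l$. So $\sum s_i\gamma_i=0$. Applying (\ref{convex}) with $\varphi(e)=(lt-e)_+$ and dividing by $l$, we get in the limit
\[ G_\gamma(t):=\sum_is_i\big((t-\gamma_i)_+-t_+\big)\geq0,\]
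where $\gamma_i$ are the coordinates of $\gamma$. By continuity this holds on the real cone. Since $\int G_\gamma(t)\,dt=\frac12|\gamma|^2$, we have $|\gamma|^2\geq0$. Equality holds if and only if $\sum_{i:\gamma_i=e}s_i=0$ for every $e\neq0$. This condition depends only on which of our linear forms vanish at $\gamma$, and it persists if more of them vanish. Hence, \emph{if an interior point of a face of the cone is isotropic, then the whole face is isotropic.}

Subdivide the sector according to the order of the coefficients of its generators. After renumbering, each new sector has generators $\eta_1,\eta_2,\dots$, where $\eta_k$ is the sum of the first $k$ old generators. By the above, the isotropic $\eta_k$ form an initial segment $T$. They lie in one isotropic face, so they are pairwise orthogonal. Every non-zero non-negative combination of the other $\eta_k$ has positive norm. Let $\Gamma$ be the semigroup generated by these other $\eta_k$.

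For general $\kappa$ and $x$ we use (\ref{factor}) and take products of such sectors. They have the same properties, since different classes involve orthogonal sets of coordinates.

In both cases, the sum of $q^{(\gamma|\gamma)/2\kappa}e^{2\pi i(\gamma|z)}$ over a sector $\nu+\Gamma+\ZZ_{\geq0}T$ is the expansion of $\Theta_{\nu,\Gamma,T}$ in geometric series. Multiplying its terms by a polynomial in $\gamma$ amounts to applying a differential operator in $z$ with constant coefficients. The last claim follows from Lemma \ref{mero}, since $\hat R^\pm$ is meromorphic.
\end{proof}

\appendix
\section{Appendix. A brief review of constructible functions}

A subset of $\ZZ^r$ is a \emph{Presburger set} if it is a finite Boolean combination of sets given by an integral linear inequality or a congruence. A \emph{sector} is a set $\nu+\sum_k\ZZ_{\geq0}\gamma_k$ with linearly independent $\gamma_k\in\ZZ^r$. Every Presburger set is a finite disjoint union of sectors \cite{ES}.

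A function on $\ZZ^r$ is \emph{constructible} if it is a polynomial on each member of a finite partition into Presburger sets. A function on a Presburger set is extended by zero, and finite index sets are regarded as subsets of $\ZZ$. Constructibility is preserved by sums, products and piecewise affine substitutions. By the theorem on vector partition functions \cite{St}, the coefficients of $\prod_k(1-Y^{\delta_k})^{-1}$ are constructible whenever the vectors $\delta_k$ lie in an open half-space.

\begin{proposition}\label{app}
(a) Let $f(x,y)$ be a function on $\ZZ_{\geq0}^r\times\ZZ^l$ with finite support in $y$ for each $x$. It is constructible if and only if $\sum f(x,y)\mathbf t^xY^y$ is a polynomial in $\mathbf t$ and $Y^{\pm1}$, divided by a product of factors $1-\mathbf t^eY^\delta$ with $0\neq e\in\ZZ^r_{\geq0}$.

(b) If $f(x,y)$ is constructible on $\ZZ^r\times\ZZ^l$ and has finite support in $y$ for each $x$, then $\sum_yf(x,y)$ is constructible.

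(c) If $f(x,k)$ is constructible on $\ZZ^r\times\ZZ$ and, for each $x$, is independent of $k$ for large $k$, then $\lim_{k\to\infty}f(x,k)$ is constructible.
\end{proposition}
\begin{proof}
(a) One implication is the theorem on vector partition functions. For the other, take a sector on which $f$ is a non-zero polynomial. No generator has zero $x$-component, since otherwise $f$ would be non-zero at infinitely many points with the same $x$. Summing over the sector gives a fraction of the required form.

(b) Split $\ZZ^r$ into orthants, and put $Y=1$ in (a).

(c) Apply (b) to $f(x,k+1)-f(x,k)$, $k\geq0$.
\end{proof}

\end{document}
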